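# Cup diagrams for modular representations with two-row nilpotent $p$-character in types C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be $\mathfrak{so}_{2n}$ or $\mathfrak{sp}_{2n}$ in characteristic $p$ larger than the Coxeter number. We construct and classify the simple $\mathfrak g$-modules whose $p$-character is nilpotent with at most two Jordan blocks. They are labelled by cup diagrams with two kinds of dots, and their dimensions are products of linear forms over the cups. We also give a hook formula for the decomposition numbers of baby Verma modules. The diagrams arise by applying the folding of Ehrig and Stroppel at both ends of the number line.

## 1. Introduction

Let $\mathfrak g$ be $\mathfrak{so}_{2n}$ ($n\ge4$) or $\mathfrak{sp}_{2n}$ ($n\ge3$) over an algebraically closed field $K$. We assume that its characteristic $p$ exceeds the Coxeter number $h$. Every simple $\mathfrak g$-module is a module for a reduced enveloping algebra $U_\chi(\mathfrak g)$. A basic problem is to find these modules and their dimensions when $\chi$ is nilpotent.

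In this article we solve this problem explicitly for all $\chi$ with at most two Jordan blocks. Together with the results of [AN], [DNY] for $\mathfrak{sl}_n$, this completes the two-row case for the classical Lie algebras.

Let $G$ be the simply connected group of $\mathfrak g$ and $V$ the natural module. Under the trace form, $\chi$ corresponds to a nilpotent $e\in\mathfrak g$, of Jordan type $(a,b)$ on $V$ with $a\ge b\ge0$. Put

$$(m,k)=(n,\lfloor b/2\rfloor)\ \text{ for }\mathfrak{so}_{2n},\qquad (m,k)=(n+1,\lceil b/2\rceil)\ \text{ for }\mathfrak{sp}_{2n}.$$

Then $k$ is the dimension of the Springer fibre $\mathcal B_\chi$ in the flag variety $\mathcal B$, and $d:=\dim\mathcal B-k$ is half the dimension of the orbit of $\chi$. We write weights shifted by $\rho$, as $x=\lambda+\rho=(x_1,\dots,x_n)$. For $\mathfrak{sp}_{2n}$ we add the coordinate $x_m=0$.

In Section 2 we define a set $\mathbb C_{m,k}$ of diagrams with $k$ cups on $m$ points, in which certain cups may carry a left dot or a right dot. A cup $C$ joining $i<j$ gives a linear form:

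| dots on $C$ | none | right | left | both |
|---|---|---|---|---|
| $f_C$ | $x_i-x_j$ | $x_i+x_j$ | $p-x_i-x_j$ | $p-x_i+x_j$ |

For a diagram $c$ put $f_c=\prod_C f_C$. Our results are collected in the following theorem.

**Theorem A.** *Let $x$ be a weight in the closure of the fundamental $p$-alcove.*

1.) *The simple $U_\chi(\mathfrak g)$-modules with central character $x$ are in bijection with the $c\in\mathbb C_{m,k}$ such that $f_c(x)\neq0$, and*
$$\dim L_x(c)=p^d f_c(x)$$
*(Theorem 5.2).*

2.) *For regular $x$, each of them is parabolically induced from a Levi subalgebra of type $\mathrm A_1^k$ (Section 4).*

3.) *For regular $x$ and $m>2k$, the multiplicity of $L_x(c)$ in a baby Verma module is an explicit product over the cups of $c$ (Theorem 6.1).*

The condition $m>2k$ holds whenever $a\neq b$. The multiplicities are also determined for very even $\chi$. We do not obtain them for $\mathfrak{sp}_{2n}$ with $a=b$ odd, where only 1.) and 2.) are proved.

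### 1.1. An explicit example

Take $\mathfrak{so}_{10}$ and Jordan type $(5,5)$, so that $m=5$, $k=2$ and $d=18$. A regular block has $16$ simple modules, two in each row of the table.

| $f_c$ | multiplicity in a baby Verma module |
|---|---|
| $(x_1-x_2)(x_3-x_4)$, $\ (p-x_1-x_2)(x_3-x_4)$ | 3 |
| $(x_1-x_2)(p-x_3-x_4)$, $\ (p-x_1-x_2)(p-x_3-x_4)$ | 1 |
| $(x_1-x_4)(x_2-x_3)$, $\ (p-x_1-x_4)(x_2-x_3)$ | 2 |
| $(x_1-x_2)(x_4\pm x_5)$ | 2 |
| $(p-x_1-x_2)(x_4\pm x_5)$ | 2 |
| $(x_2-x_3)(x_4\pm x_5)$ | 3 |
| $(x_2+x_3)(x_4\pm x_5)$ | 1 |
| $(x_3-x_4)(x_2\pm x_5)$ | 2 |

The weighted sum of these polynomials is $p^2$. Setting $x_5=0$ gives the answer for $\mathfrak{sp}_8$ and Jordan type $(4,4)$, with $d=14$. There each of the last five rows consists of two non-isomorphic modules of equal dimension.

### 1.2. Origin of the diagrams

Ehrig and Stroppel [ES] describe perverse sheaves on isotropic Grassmannians by folding symmetric cup diagrams along their axis, following [LS]. Dots record the arcs which met the axis. A cup imposes a linear relation between the variables at its ends, and a dot changes the sign in that relation.

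The affine Weyl group has two such axes, at $x=0$ and at $x=p/2$. Folding along both gives our two kinds of dots and the four forms $f_C$. Diagrams with two kinds of decorations are familiar from affine Temperley–Lieb algebras, see for instance [Er]. The extra point for $\mathfrak{sp}_{2n}$ is modelled on the passage between types B and D in [ES]. It also matches the isomorphisms between two-row Springer fibres of types C and D, see [HL], [SW].

### 1.3. Earlier work

Bezrukavnikov, Mirković and Rumynin [BMR] counted the simple modules and showed that their dimensions are polynomial in the weight. For $p\gg0$, Bezrukavnikov and Mirković [BM] identified their classes with Lusztig's canonical basis. Bezrukavnikov and Losev [BL] expressed the dimensions through affine Kazhdan–Lusztig polynomials, again for $p\gg0$. These results cover all $\chi$, but they do not give closed formulas or a construction of the modules.

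Explicit results were obtained by Jantzen [Ja1] for subregular $\chi$, which is our case $k=1$. The two-row case for $\mathfrak{sl}_n$ is due to Anno and Nandakumar [AN] and to Dobrovolska, Nandakumar and Yang [DNY]. We know of no earlier closed formulas for $k\ge2$ in the present families. Theorem A includes the distinguished nilpotent elements with two blocks, and it holds for every $p>h$.

### 1.4. Idea of the proof

Each $f_c$ is the dimension polynomial of an induced module. For some diagrams this module has the smallest dimension allowed by Premet's theorem, so it is simple; this argument appears in [Ja1]. Any other diagram can be reduced to one of these by wall-crossings which cannot decrease the length of a module. This step adapts Vogan's operators [Vo]. A count then shows that we have found all simple modules.

## 2. Cup diagrams and their polynomials

In this section $m\ge4$ and $x_1,\dots,x_m$ are independent variables.

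### 2.1. Cup diagrams

**Definition 2.1.** A *cup diagram* consists of $k$ non-crossing cups on the points $1,\dots,m$, and of rays at the remaining points. No ray lies inside a cup. A cup is *outer* if it is not nested in another one. An outer cup may carry a left dot, a right dot, both or neither; other cups carry no dots. We impose one condition:

> Reading from left to right, one meets first all left dots, then all rays, then all right dots.

On a cup with both dots, the left dot is read first. We write $\mathbb C_{m,k}$ for the set of these diagrams. If $m=2k$, we include only those whose number of dots has a fixed parity. For $\mathfrak{so}_{2n}$ this parity is specified in Section 4.1. For $\mathfrak{sp}_{2n}$ either choice will do.

The form of a cup $(i,j)$ is $f_C=u-v$. Here $u=p-x_i$ if $C$ has a left dot and $u=x_i$ otherwise. Likewise $v=-x_j$ if $C$ has a right dot and $v=x_j$ otherwise. By unique factorization, $f_c$ determines $c$. It is *multilinear*, meaning of degree at most one in each variable.

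### 2.2. The action of the affine Weyl group

The simple affine roots of type $\mathrm D_m$ are

$$\alpha_0=p-x_1-x_2,\qquad \alpha_i=x_i-x_{i+1}\ \ (1\le i<m),\qquad \alpha_m=x_{m-1}+x_m .$$

Let $s_i$ be the corresponding reflections and put $\delta_i=s_i-1$. Two indices are *adjacent* if their reflections do not commute.

The substitution $\sigma_\ell:x_1\mapsto p-x_1$ adds or removes a left dot on the cup through $1$. The substitution $\sigma_r:x_m\mapsto-x_m$ adds or removes a right dot on the cup through $m$. Each fixes $f_c$ if the point in question carries a ray. We have $\delta_0=\sigma_\ell\delta_1\sigma_\ell$ and $\delta_m=\sigma_r\delta_{m-1}\sigma_r$. Hence the next lemma describes all the $\delta_i$.

**Lemma 2.2.** *Let $1\le i<m$ and $c\in\mathbb C_{m,k}$.*

1.) *If $i$ and $i+1$ carry rays, then $\delta_if_c=0$.*

2.) *If $(i,i+1)$ is a cup with no, one or two dots, then $\delta_if_c$ equals $-2f_c$, $0$ or $2f_{c'}$ respectively. Here $c'$ is obtained by erasing the two dots.*

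3.) *If one of $i,i+1$ carries a ray and the other lies on a cup, then $\delta_if_c=f_{c'}$. Here $c'$ has the undotted cup $(i,i+1)$ and a ray at the other end of the old cup.*

4.) *If $i$ and $i+1$ lie on different cups, then $\delta_if_c=f_{c'}$. Here $c'$ has the undotted cup $(i,i+1)$ and a cup joining the two other ends. The latter inherits the dots of both old cups, equal dots cancelling.*

*Proof.* Parts 1.) and 2.) are immediate. If $A$ and $B$ are affine linear in $x_i$ and $x_{i+1}$ respectively, with slopes $A'$ and $B'$, then

$$\delta_i\bigl(A(x_i)B(x_{i+1})\bigr)=\alpha_i\cdot[A,B],\qquad [A,B]=A(0)B'-A'B(0).$$

By Definition 2.1, only the following pairs occur.

▶ *A ray next to a cup.* We have $[1,\,x_{i+1}-v]=[u-x_i,\,1]=1$.

▶ *Two cups side by side.* We have
$$[u-x_i,\,x_{i+1}-v]=u-v,\qquad [u+x_i,\,x_{i+1}-v]=u+v,$$
$$[u-x_i,\,p-x_{i+1}-v]=(p-u)-v .$$

▶ *Two nested cups,* the inner one having its other end at $j$. We have
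$$[x_i-v,\,x_{i+1}-x_j]=x_j-v,\qquad [p-x_i-v,\,x_{i+1}-x_j]=(p-x_j)-v,$$
$$[x_j-x_i,\,u\pm x_{i+1}]=u\pm x_j .$$

These are the asserted forms. The sequence of dots and rays of $c'$ is obtained from that of $c$ by deleting dots, and the remaining dots lie on outer cups. If there are no rays, dots are deleted in pairs. Hence $c'\in\mathbb C_{m,k}$. ∎

Put
$$N(m,k)=\sum_{r\le k}\binom mr\ \text{ if } m>2k,\qquad N(m,k)=2^{m-1}\ \text{ if } m=2k.$$

**Lemma 2.3.** *The $f_c$ span a space of dimension at least $N(m,k)$. If $m>2k$, they span all multilinear polynomials of degree at most $k$.*

*Proof.* By Lemma 2.2 the span is stable under the affine Weyl group. It is therefore stable under permutations, even sign changes and a lattice of translations. The last property implies stability under partial derivatives.

Choose $c$ without left dots, so that $f_c$ is homogeneous of degree $k$. Decompose $f_c$ into eigenvectors for the even sign changes. Write $x_I=\prod_{i\in I}x_i$.

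If $m>2k$, we obtain a monomial $x_I$ with $|I|=k$, and then all such monomials by permuting. If $m=2k$, we obtain for every such $I$ an element $x_I\pm x_{\bar I}$, where $\bar I$ is the complement. In both cases derivatives give all multilinear monomials of degree less than $k$. Finally $\sum_{r<k}\binom{2k}r+\frac12\binom{2k}k=2^{2k-1}$. ∎

### 2.3. Reduction to flat diagrams

Call a cup *simple* if its form is one of $\alpha_0,\dots,\alpha_m$. Call a diagram *flat* if all its cups are simple.

A *move* $c\to c'$ at $i$ is an identity $\delta_if_c=f_{c'}$ such that $0\le i\le m-2$ and $c$ has a simple cup $\alpha_j$ with $j$ adjacent to $i$. The restriction $i\le m-2$ is needed for type C.

**Lemma 2.4.** *Every diagram can be transformed into a flat one by moves.*

*Proof.* Call a cup *short* if it joins neighbouring points. All moves below come from Lemma 2.2 4.).

▶ *Unnesting.* If some cup is not short, choose such a cup $(i,j)$ enclosing only short cups. Then $(i+1,i+2)$ is a simple cup. The move at $i$ replaces these two cups by an undotted cup $(i,i+1)$ and a cup $(i+2,j)$, which inherits the dots. The total length of the cups drops. Repeating this, we make all cups short.

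▶ *Right dots.* Suppose that all cups are short and that some cup other than $(m-1,m)$ has a right dot. Let $(i,i+1)$ be the rightmost such cup. To its right there are only simple cups.

The moves at $i+1,i+3,\dots,m-2$ absorb these one by one and produce a cup $(i,m)$. Unnesting carries its dots to $(m-1,m)$. Repeating this, we reach a diagram with short cups in which only $(m-1,m)$ can have a right dot.

▶ *Left dots.* Suppose now that some cup other than $(1,2)$ has a left dot. Let $(i,i+1)$ be the leftmost such cup. To its left there are only simple cups.

The moves at $i-1,i-3,\dots,2$ produce a cup $(1,i+1)$ which encloses $(2,3)$. Apply the move at $0$ if this cup has a left dot, and the move at $1$ otherwise. The result has a simple cup $(1,2)$ and a cup $(3,i+1)$ without left dot. After unnesting, there is one left dot fewer away from $(1,2)$, and the right dots are as before.

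In the end all cups are short, a left dot can occur only on $(1,2)$, and a right dot only on $(m-1,m)$. Such a diagram is flat. ∎

## 3. Blocks and dimension polynomials

### 3.1. Weights and translation functors

Let $X$ be the weight lattice, $Q$ the root lattice, $W$ the Weyl group and $W_{\mathrm{aff}}=W\ltimes pQ$. The fundamental alcove $A$ is given by $\alpha_i>0$ for all $i$.

For $\mathfrak{sp}_{2n}$ we set $x_m=0$ in all polynomials from now on. Then $\alpha_{m-1}=\alpha_m=x_n$, and the simple reflections of $W_{\mathrm{aff}}$ are $s_0,\dots,s_{m-2}$ together with $x_n\mapsto-x_n$.

For $x\in X$, let $\mathcal M_x$ be the category of finite-dimensional $U_\chi(\mathfrak g)$-modules with the generalized central character of the highest weight $x-\rho$. It depends only on the orbit of $x$ under $W\ltimes pX$. Every simple $U_\chi(\mathfrak g)$-module lies in some $\mathcal M_x$ with $x\in\overline A$.

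For $x,y\in\overline A\cap X$ we have the translation functor $T_x^y:\mathcal M_x\to\mathcal M_y$. For each simple reflection $s$ of $W_{\mathrm{aff}}$, choose $y\in\overline A\cap X$ with stabilizer $\{1,s\}$. Put $T^s=T_\rho^y$ and $\Theta_s=T_y^\rho T_\rho^y$.

We use the following published results.

**(R1)** [Pr] The dimension of every finite-dimensional $U_\chi(\mathfrak g)$-module is divisible by $p^d$.

**(R2)** [Ja1, Section B] The functor $T_\rho^y$ is an equivalence if $y\in A$. In general it sends a simple module to a simple module or to zero. It induces a bijection from the simple modules which it does not kill to the simple modules of $\mathcal M_y$.

**(R3)** [BMR, Sections 3, 5 and 7] Derived global sections identify two bounded derived categories:

- coherent modules over crystalline differential operators on $\mathcal B$ with generalized $p$-character $\chi$;
- finitely generated $\mathfrak g$-modules with trivial central character and generalized $p$-character $\chi$.

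These $\mathcal D$-modules are coherent over $\mathcal O_{\mathcal B}$ and supported on $\mathcal B_\chi$. Taking their classes identifies $K_0(\mathcal M_\rho)\otimes\mathbb Q$ with the rational Grothendieck group of coherent sheaves on $\mathcal B_\chi$. After extending scalars, the Chern character identifies this group with the $\ell$-adic homology of $\mathcal B_\chi$. The homology is concentrated in even degrees and has the same dimension as in characteristic zero.

The identifications in (R3) are canonical, so they commute with the centralizer of $\chi$.

**(R4)** If $st$ has order $4$, then $\Theta_s$ is a direct summand of $\Theta_s\Theta_t\Theta_s$.

Statement (R4) follows from [BR]. That paper constructs, for $p>h$, a monoidal functor from the Hecke category of $W_{\mathrm{aff}}$ to completed Harish-Chandra bimodules. It sends $B_s$ to the bimodule representing $\Theta_s$. In the Hecke category, $B_s$ is a summand of $B_sB_tB_s$ because $p\ne2$. We need (R4) only for $\mathfrak{sp}_{2n}$.

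### 3.2. Coherent families

A *coherent family* assigns to each $x\in X$ a class $F(x)\in K_0(\mathcal M_x)$, such that

$$[E]\cdot F(x)=\sum_\eta \dim E_\eta\,F(x+\eta)$$

for every finite-dimensional $G$-module $E$. If $F$ is coherent, then so is $F\circ w$ for every $w\in W\ltimes pX$.

**Lemma 3.1.** *For a coherent family $F$ and $y\in\overline A\cap X$ we have*
$$T_\rho^yF(\rho)=F(y),\qquad \Theta_sF(\rho)=F(\rho)+F(s\rho).$$

*Proof.* Let $x,y\in\overline A\cap X$, and let $E$ be the simple $G$-module with extremal weight $y-x$. By [Ja2, II.7.7], a weight $\eta$ of $E$ satisfies $x+\eta\in W_{\mathrm{aff}}\,y$ exactly when $x+\eta\in\operatorname{Stab}(x)y$, and such an $\eta$ is extremal. Since $X/Q$ is a $2$-group, the same holds with $W\ltimes pX$ in place of $W_{\mathrm{aff}}$. Hence $T_x^yF(x)=\sum_{z\in\operatorname{Stab}(x)y}F(z)$. Both formulas follow. ∎

The next statement refines the dimension polynomials of [BMR, Section 6] for two-row $\chi$.

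**Proposition 3.2.** *Every class $M\in K_0(\mathcal M_\rho)$ is the value at $\rho$ of a coherent family. There is a unique multilinear polynomial $d_M$ such that*
$$\dim T_\rho^yM=p^d\,d_M(y)\qquad\text{for all } y\in\overline A\cap X.$$
*Moreover $d_{\Theta_sM}=d_M+s\,d_M$.*

*Proof.* Uniqueness holds because $p>h$ implies $\rho+\{0,1\}^n\subset\overline A$.

For existence we may assume that $M$ is simple. Let $\mathcal F$ be the corresponding complex of $\mathcal D$-modules from (R3), and put
$$F(x)=[R\Gamma(\mathcal B,\mathcal F\otimes\mathcal O(x-\rho))].$$
For a $G$-module $E$, the bundle $E\otimes\mathcal O_{\mathcal B}$ is equivariantly filtered by the line bundles attached to the weights of $E$. Hence $F$ is coherent. By Riemann–Roch, $\dim F(x)$ is a polynomial in $x$.

To show that it is multilinear we use the lattice model of [CK]. Embed $V$ in $tU$, where $U=(K[t]/t^{a+1})^2$, so that $e$ acts as $t$. Let $V_1\subset\dots\subset V_n$ be the tautological isotropic flag on $\mathcal B_\chi$, and put $V_0=0$.

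The map $t:t^{-1}V_{j-1}\to V_{j-1}$ is surjective, with trivial kernel of rank two. So the rank two bundle $t^{-1}V_{j-1}/V_{j-1}$ has class $2$ in $K$-theory, and in particular it has trivial determinant. It contains the line bundle $\mathcal L_j=V_j/V_{j-1}$. Therefore
$$[\mathcal L_j]+[\mathcal L_j^{-1}]=2\qquad\text{on }\mathcal B_\chi .$$
Since $\mathcal F$ is supported on $\mathcal B_\chi$, the second difference of $\dim F(x)$ in the variable $x_j$ vanishes. Thus $d_M=p^{-d}\dim F$ is multilinear, and it has the required values by Lemma 3.1.

The last claim follows by applying Lemma 3.1 to the family $F+F\circ s$. ∎

Call a class *effective* if it is the class of a module, possibly zero.

**Lemma 3.3.** *Let $L\in\mathcal M_\rho$ be simple.*

1.) *If $T^sL=0$, then $s\,d_L=-d_L$.*

2.) *If $T^sL\neq0$, then $[\Theta_sL]-2[L]$ is effective.*

*Proof.* Part 1.) follows from Proposition 3.2. For 2.), Lemma 3.1 gives $[T^s\Theta_sL]=2[T^sL]$. By (R2), $L$ then occurs twice in $\Theta_sL$. ∎

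## 4. The simple modules

### 4.1. Induced modules

We build an isotropic flag step by step, passing from $V$ to $F^\perp/F$ after choosing a subspace $F$. Let $(a',b')$ be the current Jordan type.

▶ If $a'>b'$, take the line $F=\operatorname{im}e^{a'-1}$. The new type is $(a'-2,b')$.

▶ If $a'=b'\ge2$, take the plane $F=\ker e$. The new type is $(a'-2,a'-2)$.

The process ends at type $(0,0)$ or $(1,1)$. Let $P$ be the stabilizer of the resulting flag. It contains the centralizer of $\chi$, because every step is canonical.

For $\mathfrak{sp}_{2n}$ with $b\ge2$ even we need a second parabolic subgroup $P'$. In the last step, at type $(2,2)$, take instead a line $Kev$, where $v\notin\ker e$ and $(ev,v)=0$. The Levi subgroup of $P'$ has a factor $\mathrm{GL}_1\times\mathrm{Sp}_2$ in place of one $\mathrm{GL}_2$.

For both $P$ and $P'$, the element $e$ lies in the nilradical, so $\chi$ vanishes on the parabolic subalgebra $\mathfrak p$. The Levi subgroup has exactly $k$ positive roots $\beta_1,\dots,\beta_k$. They are simple and mutually orthogonal.

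For $y\in X$, let $E(y)$ be the virtual module of the Levi subgroup given by Weyl's character formula for the highest weight $y-\rho$. Put
$$\operatorname{Ind}(y)=U_\chi(\mathfrak g)\otimes_{U_0(\mathfrak p)}E(y).$$
By the tensor identity this is a coherent family, and
$$\dim \operatorname{Ind}(y)=p^d\prod_{i=1}^k\langle y,\beta_i^\vee\rangle .$$
It is the class of an actual induced module when all factors are positive.

Now let $c\in\mathbb C_{m,k}$ have cups $C_1,\dots,C_k$. Use $P'$ if it is defined and $m$ lies on a cup. Use $P$ otherwise. The linear parts of the forms $f_{C_i}$ are coroots involving disjoint sets of coordinates. After renumbering the cups, a signed permutation takes these coroots to the $\beta_i^\vee$.

For $\mathfrak{so}_{2n}$ we need an even number of sign changes. If $c$ has a ray, this can be arranged by changing the sign of its coordinate. If $m=2k$, it holds exactly when the number of dots has the same parity as the number of $\beta_i$ of the form $\varepsilon_{n-1}+\varepsilon_n$. This is the parity we fix in Definition 2.1.

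Adding multiples of $p$ times fundamental weights adjusts the constant terms. We obtain $w_c\in W\ltimes pX$ with
$$\langle w_cx,\beta_i^\vee\rangle=f_{C_i}(x)\qquad\text{for all } i.$$

All forms $f_C$ are positive on $A$. So for $x\in A\cap X$ we get an induced module
$$M_x(c)=\operatorname{Ind}(w_cx)\in\mathcal M_x .$$
Write $M(c)=M_\rho(c)$. By Lemma 3.1,

$$[T_\rho^xM(c)]=[M_x(c)],\qquad d_{M(c)}=f_c. \tag{4.1}$$

### 4.2. Simplicity

**Proposition 4.1.** *Every module $M\in\mathcal M_\rho$ with $d_M=f_c$ is simple. In particular all $M_x(c)$ are simple.*

*Proof.* We use induction on the number of moves needed in Lemma 2.4.

▶ *The diagram $c$ is flat.* We have $\alpha_i(\rho)=1$ for $i\neq0$. The weight $\sigma_\ell\rho$ lies in $A$ and satisfies $\alpha_i(\sigma_\ell\rho)=1$ for $i\ne1$. The diagram cannot contain both $\alpha_0$ and $\alpha_1$. Hence $f_c(y)=1$ for $y=\rho$ or for $y=\sigma_\ell\rho$.

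Then $T_\rho^yM$ has dimension $p^d$ and is simple by (R1). So $M$ is simple by (R2).

▶ *There is a move $c\to c'$ at $i$, and the claim holds for $c'$.* Put $s=s_i$. Let $\alpha_j$ be a simple cup of $c$ with $j$ adjacent to $i$, and let $t\in W_{\mathrm{aff}}$ be the reflection in the wall $\alpha_j=0$. Since $f_c$ vanishes on this wall, $T^tM=0$.

Let $L$ be a composition factor of $M$. Then $T^tL=0$, so $t\,d_L=-d_L$ and $\alpha_j$ divides $d_L$. If also $T^sL=0$, then $\alpha_i\alpha_j$ divides $d_L$. This is impossible, because the two forms share a variable and $d_L$ is non-zero and multilinear. Hence
$$U(L)=[\Theta_sL]-2[L]$$
is effective by Lemma 3.3. Its dimension polynomial is $(s-1)d_L$.

We claim that $U(L)\ne0$. Suppose that $U(L)=0$.

If $st$ has order $3$, then $s$ and $t$ act on the line spanned by $d_L$ by opposite signs. This is impossible, since they are conjugate in $\langle s,t\rangle$.

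If $st$ has order $4$, then $[\Theta_t\Theta_sL]=2[\Theta_tL]=0$. By (R4) this forces $\Theta_sL=0$, contradicting $[\Theta_sL]=2[L]$.

Now sum $U(L)$ over the composition factors of $M$, counted with multiplicity. We obtain an effective class with polynomial $\delta_if_c=f_{c'}$, whose length is at least the length of $M$. By induction this class has length one. So $M$ is simple.

The last assertion follows from (4.1) and (R2). ∎

## 5. The classification

### 5.1. The number of simple modules

**Lemma 5.1.** *The category $\mathcal M_\rho$ has $N(m,k)$ simple modules.*

*Proof.* By (R3) their number is the Euler characteristic $E(a,b)$ of the complex Springer fibre. Its value is known, see [Ki], [SW]; we recall the argument.

Send a flag to its first line $F\subset\ker e$. The fibre of this map is the Springer fibre of $F^\perp/F$.

▶ If $a>b\ge2$, one line gives type $(a-2,b)$. The others form an affine line and give type $(a,b-2)$. So $E(a,b)=E(a-2,b)+E(a,b-2)$.

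▶ If $a=b\ge2$, type $(a-1,a-1)$ occurs either on all of $\mathbb P(\ker e)$ or at two of its points. In the second case the complement is a one-dimensional torus, which contributes zero. So $E(a,a)=2E(a-1,a-1)$.

We have $E=1$ for regular $e$. Also $E(1,1)=1$ for $\mathfrak{so}_2$ and $E(1,1)=2$ for $\mathfrak{sp}_2$. Hence $E=2^{m-1}$ when $a=b$, and Pascal's rule gives the remaining values. ∎

**Theorem 5.2.** *The simple modules of $\mathcal M_\rho$ can be labelled as $L(c)$, $c\in\mathbb C_{m,k}$, so that $d_{L(c)}=f_c$. Each is one of the induced modules of Section 4.1, or a twist of one by an element centralizing $\chi$.*

*For $x\in\overline A\cap X$, the simple modules of $\mathcal M_x$ are the pairwise non-isomorphic modules $L_x(c)=T_\rho^xL(c)$ with $f_c(x)\ne0$. They have dimension $p^df_c(x)$.*

The second paragraph follows from the first by (R2). We prove the first separately for the two types.

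### 5.2. Type D

The modules $M(c)$ are simple by Proposition 4.1. They are pairwise non-isomorphic, because their polynomials differ. By Lemma 2.3 there are at least $N(m,k)$ of them. By Lemma 5.1 they exhaust the simple modules. This proves Theorem 5.2 for $\mathfrak{so}_{2n}$, and the same comparison gives:

**Corollary 5.3.** *The set $\mathbb C_{m,k}$ has $N(m,k)$ elements. The polynomials $f_c$ in $x_1,\dots,x_m$ are linearly independent.*

In particular, for $\mathfrak{so}_{2n}$ a class in $K_0(\mathcal M_\rho)$ is determined by its dimension polynomial. Lemma 2.2 therefore gives the composition factors of every $\Theta_sL(c)$.

### 5.3. Passage to type C

The Lie algebras $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2m}$ have the same Coxeter number, so Corollary 5.3 is available. Setting $x_m=0$ forgets whether the cup through $m$ has a right dot, and it forgets nothing else.

▶ *The case $m=2k$.* The forgotten dot is determined by the parity condition. So the $N(m,k)$ simple modules $M(c)$ have different polynomials, and Lemma 5.1 finishes the proof.

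▶ *The case $m>2k$.* Here $(a,b)=(2n-2k,2k)$. Write $V=V'\oplus V''$ as an orthogonal sum of the two Jordan blocks, and let $g=(1,-1)\in G$. Twisting by $g$ permutes the simple modules and preserves their dimension polynomials.

We first count the simple modules fixed by $g$. Their number is the trace of $g$ on $K_0(\mathcal M_\rho)$. By (R3) and the fixed point formula [DL, Theorem 3.2], this trace is the Euler characteristic of $\mathcal B_\chi^g$. A point of $\mathcal B_\chi^g$ is a shuffle of the unique $e$-stable isotropic flags of $V'$ and $V''$. So exactly $\binom nk$ simple modules are fixed, and the number of $g$-orbits of simple modules is

$$\tfrac12\Bigl(N(m,k)+\tbinom nk\Bigr)=\sum_{r\le k}\binom nr. \tag{5.1}$$

Next we count diagrams. Before setting $x_m=0$, the $f_c$ form a basis of the multilinear polynomials of degree at most $k$, and $\sigma_r$ permutes this basis. Computing in the monomial basis, we find that $\sigma_r$ has trace $\binom nk$ and that its invariants have dimension (5.1). Hence $\binom nk$ diagrams have a ray at $m$, and the number of $\sigma_r$-orbits of diagrams is (5.1).

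After setting $x_m=0$, representatives of these orbits span the multilinear polynomials of degree at most $k$ in $x_1,\dots,x_n$. This space also has dimension (5.1), so they form a basis.

Each of these basis elements is the polynomial of a simple module $M(c)$. Comparing with (5.1), each is the polynomial of exactly one $g$-orbit of simple modules, and there are no other orbits.

If $c$ has a ray at $m$, then $M(c)$ is induced from $P$, which contains $g$. So $M(c)$ is fixed by $g$. This accounts for all $\binom nk$ fixed modules, and every other orbit has two elements. We label those two by the corresponding diagrams $c$ and $\sigma_rc$, in either order. This completes the proof of Theorem 5.2. ∎

## 6. Decomposition numbers

Assume first that $m>2k$. For a cup $C=(i,j)$ let $|C|=(j-i+1)/2$. This is the number of cups nested in $C$, including $C$ itself.

Call an outer cup *lateral* if it lies to the left of all rays or to the right of all rays. Put $\|C\|=j/2$ in the first case and $\|C\|=(m+1-i)/2$ in the second. Thus $\|C\|$ counts $C$, the cups nested in it, and the cups between it and its end of the diagram. Every dotted cup is lateral. Define

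$$w(C)=\begin{cases}
2/|C| & \text{if } C\text{ is not lateral},\\
2/|C|-1/\|C\| & \text{if } C\text{ is lateral and undotted},\\
1/\|C\| & \text{if } C\text{ is dotted},
\end{cases}
\qquad \mu(c)=k!\prod_C w(C).$$

**Theorem 6.1.** *Let $x\in A\cap X$, and let $Z\in\mathcal M_x$ be a baby Verma module.*

1.) *If $m>2k$, then $[Z:L_x(c)]=\mu(c)$.*

2.) *If $m=2k$ and $\mathfrak g=\mathfrak{so}_{2n}$, then $[Z:L_x(c)]=\sum_C\mu(c\setminus C)$. Here $c\setminus C$ is obtained by replacing an outer cup $C$ by two rays, and the sum runs over those $C$ for which $c\setminus C\in\mathbb C_{m,k-1}$.*

*Proof.* Baby Verma modules form coherent families of constant dimension $p^{d+k}$. So we may take $x=\rho$, and then $d_Z=p^k$. We expand this constant in terms of the $f_c$.

Consider a diagram with $q\ge3$ rays, and let $y_1,\dots,y_q$ be their variables from left to right. We have

$$p=(p-y_1-y_2)+(y_1-y_2)+2\sum_{i=2}^{q-2}(y_i-y_{i+1})+(y_{q-1}-y_q)+(y_{q-1}+y_q).$$

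Each term is the form of a cup joining two consecutive rays. Inserting this cup again gives a diagram as in Definition 2.1. Start from the diagram without cups and apply the identity $k$ times.

The resulting terms are indexed by diagrams $c$ together with a total order on their cups, in which each cup comes after those nested in it. There are $k!/\prod_C|C|$ such orders for a given $c$.

Call a lateral cup $C$ a *record* if it comes last among the cups counted by $\|C\|$. A cup is inserted on the first two or the last two available rays exactly when it is a record. Therefore a cup contributes the factor

- $1$ if it is a record;
- $2$ if it is undotted and not a record;
- $0$ if it is dotted and not a record.

Choose the order uniformly at random. Each outer cup, together with the cups nested in it, occupies a set of positions in the order and takes the last of them. These sets form a uniformly random partition with prescribed sizes. So a lateral cup $C$ is a record with probability $|C|/\|C\|$.

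This event is independent of the relative order of the cups between $C$ and its end of the diagram. The two ends involve disjoint sets of cups. Hence the record events are mutually independent.

The expected factor of a cup $C$ is thus $2$, or $2-|C|/\|C\|$, or $|C|/\|C\|$, in the three cases of the definition of $w$. In each case it equals $|C|\,w(C)$. We conclude that

$$p^k=\sum_c\mu(c)f_c. \tag{6.1}$$

For $\mathfrak{so}_{2n}$, part 1.) now follows from Corollary 5.3.

For $\mathfrak{sp}_{2n}$, the basis found in Section 5.3 shows that (6.1) determines the total multiplicity of each $g$-orbit. The class $[Z]$ is fixed by $g$, since baby Verma modules correspond to points of the connected variety $\mathcal B_\chi$ [BMR, Section 3.1]. Moreover $\mu(\sigma_rc)=\mu(c)$, because the cup through $m$ satisfies $|C|=\|C\|$. Part 1.) follows in this case too.

For 2.), apply (6.1) with $k-1$ in place of $k$. Each diagram has two remaining rays, with variables $y_1$ and $y_2$. Multiply its term by one of the expressions

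$$p=(y_1-y_2)+(p-y_1+y_2),\qquad p=(y_1+y_2)+(p-y_1-y_2),$$

choosing the one which gives the required parity of dots. Collecting terms and using Corollary 5.3 gives the formula. ∎
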